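\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\lv}{LinkVol}
\DeclareMathOperator{\depth}{depth}
\newcommand{\dfar}{d_{\mathrm{Farey}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\KB}{\mathcal K}
\newcommand{\Sp}{\mathcal S}

\title[Linear Growth of the Link Volume]{Essential Surfaces\\[5pt] and Linear Growth of the Link Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact orientable 3-manifold bounded by a torus. We prove that the link volume of the filling $M(\alpha)$ is bounded below by a linear function, with universal slope, of the Farey distance from $\alpha$ to the rational longitude. This matches the upper bound of Rieck and Yamashita up to a constant factor.

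We also settle their question for any number of boundary tori: a linear lower bound holds if and only if each boundary torus contains an essential curve that is rationally null homologous.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Rieck and Yamashita \cite{RY13} introduced the \emph{link volume} of a closed orientable 3-manifold $Y$,
$$\lv(Y)=\inf\ p\vol(S^3\setminus L),$$
where the infimum runs over $p$-fold covers $Y\to S^3$ branched over hyperbolic links $L$. (We require only that the cover be unbranched away from $L$. Our lower bounds then hold under any stricter convention as well.) In \cite{RY16} they proved that a family of fillings of a one cusped hyperbolic manifold has bounded link volume exactly when its slopes are bounded in the Farey graph. Their proof gives no rate of growth, and they asked whether the growth is linear \cite[Question~1.4]{RY16}.

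We show that it is, and that hyperbolicity is not needed. If $\partial M$ is a torus, a \emph{rational Seifert surface} is a connected oriented properly embedded surface whose boundary consists of essential curves and is non-zero in $H_1(\partial M)$. Such a surface always exists, and its boundary slope is the rational longitude. Our main result is:

\begin{thm}\label{thm:main}
There is a universal constant $B>0$ with the following property. Let $M$ be a compact orientable 3-manifold bounded by a torus, and $F$ a rational Seifert surface with boundary slope $\lambda$. Then for every slope $\alpha$,
$$\lv(M(\alpha))\ \ge\ B\,\dfar(\alpha,\lambda)-|\chi(F)|.$$
\end{thm}

\begin{rmk}
The order of growth is best possible along every sequence of slopes. By \cite{RY13}, $\lv(M(\alpha))\le A_M+B'\dfar(\alpha,\lambda)$ with $B'$ universal.
\end{rmk}

Every link volume exceeds $2$ \cite{CM}. Taking $M$ to be the exterior of the figure eight knot or of the unknot, we obtain:

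\begin{cor}
The link volumes of $p/q$ surgery on the figure eight knot and of the lens space $L(p,q)$ both lie between two positive universal multiples of $1+\dfar(p/q,0/1)$.
\end{cor}

The question in \cite{RY16} is posed for any number of boundary tori. In that generality the answer depends on the homology of $M$:

\begin{thm}\label{thm:many}
Let $M$ be a compact connected orientable 3-manifold bounded by tori $T_1,\dots,T_n$, and fix a slope $\beta_i$ on each $T_i$. The following are equivalent.
\begin{enumerate}
\item There are $A_M,B_M>0$ so that, for all slopes $\alpha_1,\dots,\alpha_n$,
$$\lv(M(\alpha_1,\dots,\alpha_n))>A_M+B_M\textstyle\sum_i\dfar(\alpha_i,\beta_i).$$
\item In every family of fillings of bounded link volume, the slopes on each $T_i$ are bounded in the Farey graph.
\item None of the maps $H_1(T_i;\Q)\to H_1(M;\Q)$ is injective.
\end{enumerate}
\end{thm}

For a link exterior in $S^3$, condition (3) says that all linking numbers vanish.

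\bigskip\noindent
As in \cite{RY16}, we start from the observation that a cover of complexity $V$ gives a link in $M(\alpha)$ whose exterior has a triangulation with $O(V)$ tetrahedra. For triangulations of a whole manifold, linear bounds in terms of continued fractions were obtained by Lackenby and Purcell \cite{LP} and by Jackson \cite{Jackson}, using Lackenby's parallelity bundles \cite{Lac}. We also use parallel normal disks. The difficulty here is that nothing bounds the meridians of the link.

After the background in Section~\ref{sec:background}, we prove in Section~\ref{sec:surfaces} that the boundary slope of an essential surface is within linear Farey distance of the edges of such a triangulation, whatever the meridians are. The proof also produces short curves that account for the large partial quotients of the slope.

In Section~\ref{sec:core} we show that if $\dfar(\alpha,\lambda)$ is much larger than the number of tetrahedra, then the link contains a copy of the core of the filling. The argument is a descent on volume, and may be viewed as a quantitative substitute for the tree $T(X)$ of \cite{RY16}.

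In Section~\ref{sec:proof} we compare this core with the other components that have the same image in $S^3$. Passing from one to another can distort Farey distance by a factor of $\log p$. We avoid this loss by projecting the short curves to $S^3$, where there are $p$ times fewer tetrahedra, and counting. Theorem~\ref{thm:many} is proved in Section~\ref{sec:many}.

\section{Background}\label{sec:background}

All 3-manifolds are compact, connected and orientable, and their boundary is a possibly empty union of tori. Constants implied by $O(\cdot)$ are universal. We use geometrization and the standard theory of Seifert manifolds \cite{Jaco} freely.

\subsection{Notation}
\begin{enumerate}
\item $N(L)$, $E(L)$ and $|L|$ are a neighborhood, the exterior and the number of components of a link $L$. Links may be empty.
\item $\KB$ is the orientable $I$-bundle over the Klein bottle.
\item $\|X\|$ is the simplicial volume, normalized to be the total volume of the hyperbolic pieces of $X$. It is additive along incompressible tori and does not increase under filling or degree one maps \cite{Soma,Thurston}. A hyperbolic manifold with $k$ cusps has volume at least $k$ \cite{Adams}.
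\item $\Delta$ is the intersection number of slopes. Euclid's algorithm gives, for $\alpha\neq\beta$,
\begin{equation}\label{eq:euclid}
\dfar(\alpha,\beta)\le1+\log_2\Delta(\alpha,\beta).
\end{equation}
\item A \emph{triangulated link of size $t$} is a link $L$ with a triangulation of $E(L)$ that has $t$ tetrahedra and one vertex on each boundary torus. The \emph{depth} of a slope on such a torus is its Farey distance from the set of three edge slopes.
\end{enumerate}

\subsection{Topological preliminaries}

\begin{lem}\label{lem:onevertex}
A boundary torus with $m$ triangles can be changed to a one vertex torus by attaching a collar with $O(m)$ tetrahedra. Each new edge retracts to a path of $O(m)$ old edges.
\end{lem}

\begin{proof}
Choose a subgraph $\Theta$ of the torus, without leaves, whose complement is a disk. Give the collar the cell structure with the old triangulation on the bottom, $\Theta$ with its bivalent vertices forgotten on the top, walls $\Theta\times I$, and one 3-cell. A further collar with boundedly many cells changes the top to a one vertex triangulation. Now cone the new cells.
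\end{proof}

An arc in a surface $F$ is \emph{inessential} if it is homotopic in $F$, relative to its ends, into $\partial F$. Let $F\subset W$ be connected, orientable and properly embedded, with non-empty boundary consisting of essential curves. We call $F$ \emph{essential} if it is $\pi_1$-injective and no essential arc of $F$ is homotopic into $\partial W$. If $F$ is incompressible, then it is essential unless it is an annulus whose boundary is null homologous in one torus. Indeed, an offending arc conjugates the boundary curves at its two ends in $\pi_1(F)$.

Given a triangulated link $L$, a surface is \emph{normal} if it meets $E(L)$ in a normal surface and $N(L)$ in meridian disks, called \emph{caps}. Minimizing the intersection with $L$ and then normalizing in $E(L)$ \cite[Chapter~3]{Matveev} gives the usual existence statements. An essential surface can be replaced by a homeomorphic normal essential surface with isotopic boundary. Each irreducible prime factor is cut out by normal spheres. Incompressible tori in an irreducible manifold can be isotoped to be normal.

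The next lemma is a standard use of parallelity bundles; compare \cite{Lac,LP}.

\begin{lem}\label{lem:cut}
Let $L\subset Y$ be a triangulated link of size $t$. Cut $Y$ along a normal system $\Sigma$ of spheres and tori, cap off the spheres, and let $P$ be a component.
\begin{enumerate}
\item The components of $L$ inside $P$ form a triangulated link of size $O(t)$, and their boundary tori keep their triangulations.
\item Suppose $L=\emptyset$, $Y$ is irreducible and $\Sigma$ consists of incompressible tori. If a torus of $\Sigma$ lies between two pieces that are not $I$-bundles, then the depths of a slope in these two pieces differ by $O(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
All but six of the pieces of a tetrahedron lie between parallel normal disks. A component of $N(L)$ that meets $\Sigma$ is cut into products, apart from one ball next to the vertex on its boundary. So the exterior in (1) is a union of $O(t)$ cells of bounded complexity, which we call \emph{exceptional}, and an $I$-bundle whose vertical boundary has $O(t)$ rectangles. The horizontal boundary lies in spheres and tori, so the base can be retriangulated with $O(t)$ triangles. With Lemma~\ref{lem:onevertex} this proves (1).

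In (2), the exceptional cells on each side meet the torus in a set containing an essential curve. Otherwise a horizontal boundary component would have genus one, and by irreducibility that piece would be an $I$-bundle. We obtain on each side an essential simple loop of $O(t)$ normal arcs, which has depth $O(t)$ on that side. The two loops have intersection number $O(t)$, and we apply \eqref{eq:euclid}.
\end{proof}

\subsection{Hyperbolic Dehn surgery}

We use three known results.

\begin{itemize}
\item[(H1)] (J\o rgensen--Thurston; see \cite{Thurston,KR,Breslin}.) Fix a small $\epsilon>0$. Remove from a hyperbolic manifold $Z$ Margulis neighborhoods of its cusps and of its closed geodesics of length at most $\epsilon$. The rest has a triangulation with $O(\vol Z)$ tetrahedra, uniformly bilipschitz to a standard one; the constants depend only on $\epsilon$. The boundary tori have area bounded below and total area $O(\vol Z)$. In particular, after Lemma~\ref{lem:onevertex}, a slope of length $\ell$ has depth $O(\log(2+\ell)+\vol Z)$.
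\item[(H2)] (\cite{HK,FPS}.) Fill one cusp of $Z$ along a slope of normalized length $\ell>12$. The result is hyperbolic and the core is a geodesic of length $O(\ell^{-2})$. Any other geodesic of length at most $0.07$ is isotopic to a geodesic of $Z$ that is at most twice as long.
\item[(H3)] (\cite[Theorem~5.1]{Agol}.) A boundary slope of an essential surface $F$ in a hyperbolic manifold has normalized length $O(|\chi(F)|)$.
\end{itemize}

The following lemma is proved by the method of Agol, Storm and Thurston \cite{AST}, in the integral form used by Viaggi \cite{Viaggi}.

\begin{lem}\label{lem:volume}
There are universal constants $0<c_0<1/2$ and $\epsilon>0$ with the following property. Let $Z'$ be obtained from a hyperbolic manifold $Z$ by filling $k$ cusps along slopes of normalized length at most $12$ and drilling $l$ geodesics of length at most $\epsilon$. Then
$$\|Z'\|\le\vol Z-2c_0k+c_0l.$$
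\end{lem}

\begin{proof}
By Perelman's work, a closed manifold $X$ with scalar curvature $R\ge-6$ has volume at least $\|X\|$ \cite[Section~7]{AST}. Passing to a Yamabe metric and using H\"older's inequality gives, for any metric,
$$\|X\|\le\int_X(R_-/6)^{3/2},\qquad R_-=\max(-R,0).$$
By doubling far out, the same holds for metrics with hyperbolic cusps.

Fix $A>0$ so small that cusp neighborhoods of boundary area $A$ lie in the thin part. Replace each of the $k$ cusps by the hyperbolic tube with isometric boundary and the prescribed meridian. Its radius $r_0$ satisfies $2\pi\sinh r_0\le12\sqrt A$. The volume drops by $\frac A2(1-\tanh r_0)$, which is at least a universal $2c_0$. Near the seam the metric is $dr^2+e^{2u}d\theta^2+e^{2w}dz^2$, and
$$R=-2\big((u+w)''+u'^2+w'^2+u'w'\big).$$
At the seam $(u+w)'$ jumps \emph{down}, from $\coth r_0+\tanh r_0$ to $2$. So mollifying $u$ and $w$ keeps $R_-$ bounded and changes the integral arbitrarily little.

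For small $\epsilon$ each drilled geodesic has a tube of radius $2$. Inside it, replace $u$ and $w$ by fixed functions on $(-\infty,2]$ that describe a hyperbolic cusp near $-\infty$ and are unchanged near $2$. This adds $O(\epsilon)$ to the integral, which is at most $c_0$ for small $\epsilon$.
\end{proof}

We fix $c_0$ and $\epsilon$, taking $\epsilon<0.03$ so small that (H1) applies to both $\epsilon$ and $2\epsilon$. The argument for the next lemma is that of White \cite{White} and Agol and Liu \cite{AL}.

\begin{lem}\label{lem:tube}
If a hyperbolic manifold has a triangulation with $t$ tetrahedra, then every embedded tube $V$ about a closed geodesic has radius $O(t)$.
\end{lem}

\begin{proof}
Place the boundary vertices deep in the cusps and straighten the simplices projectively. The preimage of the open tube $V$ meets each simplex in disjoint convex cells. The straightening has degree one, so some relative 2-cycle made of these cells represents a non-zero multiple of the meridian disk. Choose one of minimal support. Its coefficients may be taken to be the maximal minors of an $r\times(r+1)$ submatrix of the boundary matrix, whose incidence graph is connected.

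Each column has $\ell^1$-norm at most $3$. At most $4t$ columns have norm $3$, since two disjoint convex sets cannot both meet all sides of a triangle. To evaluate a minor, repeatedly use a column with exactly two entries $\pm1$ to merge two rows, and delete that column. Column norms do not increase. By connectedness, each row that remains contains an original row meeting either a column of norm $3$ or the omitted column. So at most $12t+3$ rows remain, and the minor is at most $3^{12t+3}$.

The cycle therefore has area at most $4\pi t\,3^{12t+3}$. The form $\sinh r\,dr\wedge d\theta$ shows that its area is at least that of a meridian disk, which is exponential in the radius.
\end{proof}

\section{Boundary slopes of essential surfaces}\label{sec:surfaces}

Throughout this section $L\subset W$ is a triangulated link of size $t$, and $F\subset W$ is an essential surface that meets a component $T$ of $\partial W$ in $n\ge1$ curves of slope $\lambda$. Our goal is to bound the depth of $\lambda$. We assume one of the following.
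\begin{itemize}
\item[(I)] $F$ meets a second component of $\partial W$. If $F$ is an annulus and the prime factor of $W$ containing $T$ is $T^2\times I$, then the slope of $F$ on the second component is an edge slope. We put $K=2+|\chi(F)|/n$.
\item[(II)] $\partial F\subset T$, $W$ is irreducible and is not $\KB$, and no component of $L$ has exterior $T^2\times I$. We put $K=2+|\chi(F)|$.
\end{itemize}

Draw the universal cover of $T$ with straight edges, so that the vertices form the lattice $\Lambda=H_1(T)$. Let $s$ be an edge of $T$ for which $Q=\Delta(\lambda,s)$ is largest. Choose linear coordinates with $x(\lambda)=1$, $x(s)=0$ and $y(v)=n(\lambda\cdot v)$. Then $s$ is vertical, and $\Lambda$ lies on the \emph{rows} $y\in n\Z$. Once $F$ is normal, $\partial F$ can be drawn as the lines $y\in\Z+\frac12$. The region between two of these lines is a \emph{strip}. The vertical lines through the lattice points in a strip cut it into open \emph{rectangles}.

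Consecutive rows differ by a horizontal shift with denominator $Q$. Its convergents have denominators $1=q_0\le q_1<\dots<q_r=Q$. They give primitive vectors $\sigma_i\in\Lambda$ with $y(\sigma_i)=nq_i$ and $\sigma_r=s$. Put $\eta_i=|x(\sigma_i)|$. We use these standard facts about continued fractions and the three distance theorem \cite{Sos}.
\begin{itemize}
\item[(C1)] $q_{i+2}\ge2q_i$, and $1/(2q_{i+1})\le\eta_i\le1/q_{i+1}$.
\item[(C2)] In a strip with at least $q_i$ rows, rectangles have width at most $2/q_i$. In a strip with at most $q_{i+1}$ rows, they have width at least $\eta_i$.
\item[(C3)] In a strip with $N$ rows, $2\le N\le Q$, each rectangle has one lattice point on each vertical side. For some rectangle these points are at least $N/2$ rows apart.
\end{itemize}

\begin{thm}\label{thm:slope}
We have $\depth(\lambda)=O(t+\log K)$. Under assumption {\rm(I)} there is moreover a set $\Sp\subset\{0,\dots,r-1\}$, with $|\Sp|=O(t)$, so that:
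\begin{enumerate}
\item There are distinct slopes $\lambda=\beta_0,\dots,\beta_m=s$ with $m=|\Sp|+O(\log K)$ and $\sum_k\log\Delta(\beta_{k-1},\beta_k)=O(t+m)$.
\item For each $i\in\Sp$ there is a closed curve $c_i$ freely homotopic in $W$ to $m_i\sigma_i$, where $1\le m_i\le q_{i+1}/q_i$. Some of the $c_i$ are distinct components of $L$. The others are edge paths of total length $O(t)$.
\end{enumerate}
\end{thm}

Let $a$ be the least index with $q_a\ge1000K$, let $b$ be the least with $q_b\ge K(q_a+3)$, and put $i_*=b+10$. By (C1), $i_*=O(\log K)$. If these indices do not exist, or if $r<i_*+5$, the theorem holds with $\Sp=\emptyset$ and all the convergents as the $\beta_k$. We assume from now on that $r\ge i_*+5$.

\subsection{Runs}

Among the normal essential surfaces that are homeomorphic to $F$ and have isotopic boundary, choose $F$ so that its vector of intersection numbers with the edges is lexicographically least. Let $\Gamma\subset F$ be the graph formed by the normal arcs, together with a \emph{radius} from the center of each cap to each vertex on its boundary. The centers lie on $L$.

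A \emph{step} is a segment between consecutive vertices of $\Gamma$, either on an edge of the triangulation or on $L$. A \emph{run of length $q$} is an oriented path of $q$ consecutive steps; it may wind around $L$ several times. Let $G_q$ be the graph whose vertices are the runs of length $q$. It has an edge for each family of $q+1$ parallel normal arcs in a face that joins two runs. It also has an edge from each run on $\partial N(L)$ to the run through the corresponding centers.

On a side of a face, at most one step separates normal arcs of different types. We call it the \emph{splitting step}. A run on that side is joined to another run across the face unless it contains the splitting step.

Let $F^\pm$ be the disjoint union of the two sides of $F$. A run is determined by its initial point and the side on which it leaves $F$. So $G_q$ is a subgraph of the copy of $\Gamma$ in $F^\pm$. Let $R_q$ be a regular neighborhood of it. Taking a specified subrun of every run embeds $R_q$ in $R_{q'}$, for $q'\le q$. We call these embeddings \emph{restrictions}. A restriction is homotopic to the inclusion as a map to $(W,\partial W)$. As $F$ is essential, it preserves both essentiality and inessentiality of loops and arcs.

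The upward runs on $T$ begin on $n$ circles of $\partial F^\pm$. A component of the intersection of $R_q$ with these circles is a \emph{base arc}. In the plane, an edge that meets the bottom of a strip gives a run unless it ends at a lattice point of the strip, and the vertical edges are $1/Q$ apart. So base arcs correspond, up to translation by $\Lambda$, to rectangles of height $q$ and width greater than $1/Q$. A \emph{$T$-component} is a component of $R_q$ containing a base arc. It is \emph{simple} if it meets $\partial F^\pm$ only in that arc and all its loops are null homotopic in $F$.

\subsection{Simple components}

We show that $T$-components are simple when $q$ is large. The first lemma uses the familiar exchange of disks in a least weight surface; compare \cite{FO}.

\begin{lem}\label{lem:bypass}
At least one of the following holds.
\begin{enumerate}
\item For $q\ge nq_b$, no embedded inessential arc in $R_q$ joins two different base arcs.
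\item Assumption {\rm(II)} holds, and some component of $L$ meets $F$ in $k$ points, $1\le k\le K$, all of the same sign.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose an arc $e\subset R_q$ violates (1). The upper side of the boundary circle $y=-\frac12$ lies in $R_1$, except for one interval $J_-$ beneath the vertex. Let $J_+$ be the corresponding interval on the lower side of $y=\frac12$.

We claim that the frontier arc of $R_1$ that starts at one end of $J_-$ returns to the other end, and cuts off a disk $H_-$ containing $J_-$. This is automatic if $F$ is a disk. Otherwise $e$ is homotopic to an arc of $\partial F$ that passes beneath a lattice point of the strip. Restrict $e$ to the step at the height of that point. We obtain an embedded arc in $R_1$ that cuts off a disk containing $J_-$. The frontier arc is trapped in this disk, which proves the claim.

Moving the frontier arc across its step gives a frontier arc joining the ends of $J_+$. By $\pi_1$-injectivity it cuts off a disk $H_+$ containing $J_+$. The two disks are disjoint in $F^\pm$. Let $F_1$ be obtained from $F$ by replacing $H_-$ with a parallel copy of $H_+$, joined to the rest along the trace of this move. Define $F_2$ symmetrically. Both are normal, essential and homeomorphic to $F$, with isotopic boundary. Their vectors of edge intersections add up to twice that of $F$. By minimality all three vectors are equal, so $F_1$ is normally isotopic to $F$.

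Let $f\colon F\to F$ be a homeomorphism $F\to F_1$ that is the identity off $H_-$, followed by this normal isotopy. On $T$ we have moved one curve up across the vertex. So $f$ moves each vertex of $\Gamma\cap T$ outside $H_-$ up by one step. If $f$ moves one end of a normal arc outside $H_-$ by one step, it takes the arc to an adjacent parallel arc, and so it moves the other end by one step too. The normal arcs outside $H_-$ form a connected graph, because $F\setminus H_-$ is connected and so is its intersection with the boundary of each cap. Therefore $f$ moves \emph{every} vertex outside $H_-$ by one step, towards the side $F^+$ that contains $H_-$.

Under assumption (I) this is absurd, since $f$ fixes the vertices on the second boundary torus. So (II) holds. All $n$ curves on $T$ move up, so $f$ preserves the sides and the orientation of $F$. We may arrange that on $R_1\cap(F^+\setminus H_-)$ it is the move across one step. All the base arcs of $R_1$ lie in $F^+\setminus H_-$. Hence the $T$-components of $R_q$ miss $f^{-j}(H_-)$ for $0\le j<q$.

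The map $f$ has a periodic point of period $k\le b_1(F)+1\le K$. Otherwise the Lefschetz theorem and Newton's identities give $b_1(F)=1$ and $f_*=1$. But on an annulus $f$ exchanges the boundary circles, so $f_*=-1$.

Suppose the periodic orbit misses $H_-$. Then it gives a cell of $F$, in the structure defined by $\Gamma$, whose vertices return to themselves after repeated steps. Points on an edge of the triangulation move monotonically, so this cell is the center of a cap, and (2) holds.

Suppose instead that $H_-$ contains a point of the orbit. Then for each $j$ the connected sets $f^{-j-nkl}(H_-)$, $l\in\Z$, have a common point. A lattice point at height $j+\frac12$ above the bottom of the strip projects into $f^{-j}(H_-)$. It follows that lattice points of the strip that are a multiple of $k$ rows apart project to the same side of $e$.

The ends of $e$ divide a boundary circle into two open arcs, and each contains the projection of a lattice point. Since $q\ge nK(q_a+3)$, the shorter arc contains $q_a+2$ consecutive terms of an arithmetic progression. By (C1) and (C2), the difference of this progression is at least $1/(2q_a)$ from every integer. These terms do not fit in an arc of length $\frac12$, a contradiction.
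\end{proof}

Suppose (2) holds, and drill out that component. Since $W$ is irreducible and the signs agree, the new manifold is irreducible and the punctured surface is incompressible. Assumption (I) now holds, with the same triangulation and with a constant that is $O(K)$. So it suffices to prove Theorem~\ref{thm:slope} when (1) holds, and we assume this from now on.

The next proof counts parallel arcs, in the spirit of \cite{GL,BCSZ}.

\begin{lem}\label{lem:simple}
For $q\ge nq_{i_*}$, every $T$-component of $R_q$ is simple.
\end{lem}

\begin{proof}
We first find one simple $T$-component for $q=nq_{b+2}$. For this $q$ every rectangle has a base arc. Consider the frontier arcs that start at the left ends of the base arcs. If one is inessential, then by Lemma~\ref{lem:bypass} it returns to the same base arc. The disk it cuts off contains either its own $T$-component or all the other base arcs on that circle. In both cases, using Lemma~\ref{lem:bypass} again, we obtain a simple $T$-component.

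Suppose then that all these frontier arcs are essential. They are disjoint, so they fall into at most $6|\chi(F)|+2$ parallel families. One of the $n$ circles therefore contains at most $12K$ ends of families. By (C2), consecutive starting points are at most $1/(500K)$ apart. Hence there is a band $\Pi\subset F^\pm$, bounded by two parallel frontier arcs, one end of which is an interval $J\subset T$ of length between $1/(20K)$ and $\frac12$. Let $e$ be a frontier arc in $\Pi$ that starts within $1/(500K)$ of the midpoint of $J$.

Let $v$ be $\sigma_a$ or $\sigma_{a+1}$. Restrict $e$ to the subruns of length $nq_b$ that begin after $y(v)$ steps. We get an essential embedded arc $e'\subset R_{nq_b}$ that starts within $1/(500K)$ of the start of $e$. Base arcs of $R_{nq_b}$ have length at most $1/(1000K)$. So by Lemma~\ref{lem:bypass}, $e'$ cannot reach a side of $\Pi$. Thus $e'$ is parallel to $e$ in $\Pi$. The parallelism and the trace of the restriction show that $e$ conjugates $v$ into the fundamental group of the torus at its other end.

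The vectors $\sigma_a,\sigma_{a+1}$ generate $\pi_1(T)$, and $e$ is not homotopic into $\partial W$. Also $T$ is incompressible, since $F$ is not a disk. It follows that the prime factor containing $T$ is $T^2\times I$ or $\KB$. The second is excluded by both (I) and (II). In the first, $F$ is a vertical annulus. By (I) it meets each edge of the other torus at most once, so that torus carries no run and $e$ cannot exist. This contradiction gives a simple $T$-component $C_0$.

The rectangle of $C_0$ has width at least $1/(2q_{b+2})>2/q_{b+7}$. By (C2), every vertical run of length at least $nq_{i_*}$ crosses a translate of this rectangle from bottom to top. So for $q\ge nq_{i_*}$, every $T$-component of $R_q$ has a restriction that lies in $C_0$. Its loops and arcs are therefore inessential, and it is simple by Lemma~\ref{lem:bypass}.
\end{proof}

For $i_*\le i\le r-5$, \emph{window $i$} is the set of integers $q$ with $2nq_i\le q<2nq_{i+1}$.

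\begin{lem}\label{lem:shift}
Let $q$ lie in window $i$, and let $C$ be a $T$-component of $R_q$ with rectangle $\rho$. Suppose $C$ contains runs $u,u'$, where $u'$ is $u$ moved forward $\delta$ steps and $0<\delta<q/100$. Then there is a multiple $v$ of $\sigma_i$ with $y(v)=\delta$ so that:
\begin{enumerate}
\item In the intersection of their strips, $\rho$ and $\rho+v$ lie in one rectangle.
\item A path in $C$ from $u$ to $u'$, followed by the $\delta$ steps back, is freely homotopic in $W$ to $\pm v$.
\end{enumerate}
\end{lem}

\begin{proof}
Restrict $C$ to the last $q-\delta$ steps and to the first $q-\delta$ steps. Both images contain the overlap of $u$ and $u'$, so they lie in one $T$-component. That component is simple. It has only one base arc, which gives $v\in\Lambda$ satisfying (1). Its loops are null homotopic, which gives (2).

By (1), the five rectangles $\rho,\rho+v,\dots,\rho+4v$ lie in one rectangle of their common strip. That strip has at least $q_i$ rows, so $4|x(v)|\le2/q_i$. Hence
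$$|\sigma_i\cdot v|\le q_i|x(v)|+\eta_i\delta/n\le\tfrac12+\tfrac1{50}<1,$$
and $v$ is a multiple of $\sigma_i$.
\end{proof}

\subsection{Spirals}

We now follow the frontier of a simple $T$-component. Whenever it crosses a normal arc, it is passing a run that contains the splitting step of that face. We record the \emph{state}, which consists of the face, its edge containing the run, the direction of the run, and the side of the face that the frontier enters. We also record the \emph{level}, which is the position in $(0,q)$ of the middle of the splitting step within the run. There are $O(t)$ states.

For a state that enters a tetrahedron, carry the splitting step around the boundary of the tetrahedron, between parallel normal arcs, through at most four faces. On reaching each face, note the distance in steps to the splitting step there, if there is one, and stop if this distance is zero. These numbers are the \emph{offsets} of the state. Let $\mathcal H$ be the multiset of all offsets, together with the numbers $n_j=|F\cap L_j|$ for the components $L_j$ of $L$. Then $|\mathcal H|=O(t)$. Call $q$ \emph{clear} if
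$$\sum_{h\in\mathcal H,\ h\le q}h<q/100.$$
Let $\Sp$ be the set of $i$ for which window $i$ contains a clear $q$.

Fix $i\in\Sp$ and a clear $q$ in window $i$. By (C2) and (C3) there is a $T$-component $C$ of $R_q$ whose rectangle $\rho$ has lattice points on its sides that differ in height by at least $0.4q$. After reflecting $x$, we assume the left one is higher.

\medskip\noindent{\bf Case One: $C$ contains a run on some $L_j$ with $n_j\le q$.}
Then $n_j<q/100$, and moving this run forward $n_j$ steps does not change it. By Lemma~\ref{lem:shift}, $L_j$ is homotopic to a multiple $v$ of $\sigma_i$ with $y(v)=n_j$. We put $c_i=L_j$. As $nq_i\le n_j<nq_{i+1}$, different windows give different components.

\medskip\noindent{\bf Case Two: $n_j>q$ for every $L_j$ that $C$ meets.}
Follow the frontier of $C$ from the left end of its base arc to the right end. The first and last levels are the heights of the two lattice points. So the level falls by at least $0.4q$ in total.

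Inside a tetrahedron, the frontier follows the boundary of a normal disk until the run contains the splitting step of the next face. The level changes by an offset that is at most $q$, and hence less than $q/100$. If the level lies in $[0.1q,0.9q]$, this happens at the first offset that is at most $q$. In that range the next state and the change of level depend only on the present state.

Inside $N(L_j)$, the frontier goes in along one radius and out along another. Draw $\partial N(L_j)$ in the plane as we drew $T$. Since $q<n_j$, the strip contains a single row. So the frontier passes from the last run before a lattice point to the first run after it. The level does not change, and the next state is again determined. This path is homotopic in $N(L_j)$ to a path across the star of the lattice point.

Some segment of the frontier has all its levels in $[0.1q,0.9q]$ and falls by at least $0.18q$. Along it the sequence of states is eventually periodic. Any sequence of distinct states changes the level by less than $q/100$. Hence the period lowers the level by some $\delta$ with $0<\delta<q/100$, and it is traversed several times. We call this cycle of states the \emph{spiral} of window $i$.

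Two successive occurrences of a state of the spiral give runs $u,u'$ as in Lemma~\ref{lem:shift}, with $u$ first. Therefore a multiple $v$ of $\sigma_i$, with $y(v)=\delta$, is homotopic to an edge path $c_i$ whose length is at most a constant times the number of states in the spiral.

\begin{lem}\label{lem:disjoint}
If $i'\ge i+20$, the spirals of windows $i$ and $i'$ have no common state.
\end{lem}

\begin{proof}
Keep the notation for window $i$. We first show that $x(v)>0$. Let $z$ be the lattice point on the right side of $\rho$. It is the lower of the two, so $z+v$ lies in the strips of both $\rho$ and $\rho+v$. If $x(v)<0$, then $z+v$ lies inside the rectangle of Lemma~\ref{lem:shift}(1), which is impossible. So $x(v)\ge\eta_i$.

Suppose a state lies on both spirals, and let $u,u'$ be as above for this state. Its occurrence in window $i'$ gives a run $u^*$, in a $T$-component, that extends at least $nq_{i'}/5\ge25nq_{i+6}$ on both sides of the splitting step. Let $\rho^*$ be the rectangle of that component. Extend $u$ and $u'$ by $nq_{i+6}$ steps at both ends. The results are subruns of $u^*$, so they lie in $T$-components $C_1$ and $C_2$. Restriction embeds these in $C$.

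Place the rectangles $\rho_1,\rho_2$ of $C_1,C_2$ in one strip, with their $x$-ranges inside that of $\rho$. These ranges contain those of $\rho^*$ and $\rho^*-w$ respectively, for a suitable translate of $\rho^*$ and some $w\in\Lambda$ with $y(w)=\delta$. Both $|x(w)|$ and $|x(v)|$ are less than $\frac12$, so $w=v$. The widths of $\rho_1$ and $\rho_2$ are at most $2/q_{i+6}<\eta_i$. So $\rho_2$ is different from $\rho_1$ and lies to its left.

By Lemma~\ref{lem:simple}, $C_1\ne C_2$. Thus $C$ contains disjoint paths from $u$ and from $u'$ to its base arc, and the second ends to the left of the first. But $u$ comes before $u'$ on the frontier arc, which together with the base arc bounds a disk containing $C$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
By Lemma~\ref{lem:disjoint} each state lies on at most $20$ spirals. In both cases above $y(v)<nq_{i+1}$. This proves (2) and $|\Sp|=O(t)$.

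The sum of $1/q$ over window $i$ is at least $\log(q_{i+1}/q_i)$. Hence
$$\sum_{\substack{i_*\le i\le r-5\\ i\notin\Sp}}\log\frac{q_{i+1}}{q_i}\ \le\sum_{q\text{ not clear}}\frac1q\ \le\ 100\sum_{\substack{h\in\mathcal H\\ h>0}}h\sum_{q\ge h}\frac1{q^2}\ =\ O(t).$$
Let the $\beta_k$ be $\lambda$ followed by those $\sigma_i$ whose indices do not occur in the sum on the left. We have $\Delta(\lambda,\sigma_0)=1$. If $\sigma_i,\sigma_j$ are consecutive in this list, then
$$\Delta(\sigma_i,\sigma_j)\le q_j\eta_i+q_i\eta_j\le2q_j/q_{i+1}.$$
This proves (1). The bound on the depth follows from (1) and \eqref{eq:euclid}.
\end{proof}

\begin{cor}\label{cor:depth}
Let $W$ be irreducible and different from $T^2\times I$ and $\KB$. Let $L\subset W$ be a triangulated link of size $t$, and $\lambda$ a boundary slope of an essential surface $F$. Then $\depth(\lambda)=O(t+|\chi(F)|)$, unless $W$ is a solid torus and a component of $L$ is its core. In that case $\depth(\lambda)\le\depth(\mu)+O(t)$, where $\mu$ is the meridian of that component.
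\end{cor}

\begin{proof}
Only the last statement needs proof. Apply Theorem~\ref{thm:slope} in the exterior of the core, to the vertical annulus over an edge of the inner torus. It shows that the edge slopes at the two ends are $O(t)$ apart.
\end{proof}

\section{Finding the core in a link}\label{sec:core}

To use Section~\ref{sec:surfaces} for a link in $M(\alpha)$, we need the core of the filling to be visible. In this section we prove:

\begin{thm}\label{thm:core}
There is a universal constant $C_0$ with the following property. Let $M,F,\lambda,\alpha$ be as in Theorem~\ref{thm:main}, and suppose that the prime factor of $M$ containing $\partial M$ is not $\KB$. Let $L\subset M(\alpha)$ be a triangulated link of size $t$. Put $d=\dfar(\alpha,\lambda)$ and $\tau=t+|\chi(F)|$. If $d\ge C_0\tau$, then $L$ has a component $\kappa$ so that:
\begin{enumerate}
\item The meridian of $\kappa$ has depth at least $d/3$.
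\item $E(\kappa)$ has a rational Seifert surface with Euler characteristic at least $\chi(F)$, whose slope is at Farey distance $d$ from the meridian.
\end{enumerate}
\end{thm}

Finitely many implied constants occur in the proof, and none depends on $C_0$. We take $C_0$ large compared with all of them.

\subsection{Reduction to an atoroidal manifold}

Let $M_1$ be the prime factor containing $T=\partial M$. If $M_1$ is a solid torus, put $W=M_1$. If the JSJ piece containing $T$ is hyperbolic, let $W$ be that piece. Otherwise that piece is Seifert fibered over a hyperbolic orbifold. Cut it along essential vertical tori so that the part $W$ containing $T$ lies over a hyperbolic pair of pants, whose other two cuffs may be cone points. Compressing $F$ and minimizing its intersection with the tori gives an essential surface in $W$ with slope $\lambda$ on $T$ and Euler characteristic at least $\chi(F)$.

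Put $Y_0=W(\alpha)$, and let $\gamma$ be the core of the filling.
\begin{enumerate}
\item If $W$ is a solid torus, then $Y_0$ is a lens space. As $d$ is large, it is not $S^3$, $S^2\times S^1$ or $L(4k,2k\pm1)$.
\item If $W$ is hyperbolic, then (H3) and \eqref{eq:euclid} show that $\alpha$ has large normalized length. By (H2), $Y_0$ is hyperbolic and $\gamma$ is a geodesic shorter than $\epsilon$.
\item Otherwise the surface is vertical or horizontal, so $\lambda$ meets the fiber at most $6|\chi(F)|$ times. Hence $Y_0$ is Seifert fibered and $\gamma$ is a fiber of large multiplicity.
\end{enumerate}
In each case $Y_0$ is irreducible and contains no essential torus and no Klein bottle. Its boundary is incompressible in $M_1(\alpha)$, which is an irreducible prime factor of $M(\alpha)$.

\begin{dfn}
A \emph{$\gamma$-knot} is the image of $\gamma$ under a homeomorphism of $Y_0$ that fixes $\partial Y_0$ pointwise. When $Y_0$ is a lens space, we include every knot whose exterior is a solid torus.
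\end{dfn}

Apply Lemma~\ref{lem:cut} first to spheres and then to tori. We obtain a triangulated link $L_0\subset Y_0$ of size $O(\tau)$, made of components of $L$, whose meridians have unchanged depths. A $\gamma$-knot in $L_0$ satisfies Theorem~\ref{thm:core}(2). By the next lemma, it suffices to show that $L_0$ contains a $\gamma$-knot.

\begin{lem}\label{lem:deep}
If a triangulated link of size $O(\tau)$ in $Y_0$ contains a $\gamma$-knot, then it contains a $\gamma$-knot whose meridian has depth at least $d/3$.
\end{lem}

\begin{proof}
Apply Corollary~\ref{cor:depth} in the exterior of the $\gamma$-knot. Either its meridian has depth at least $d-O(\tau)$, or the link contains a second $\gamma$-knot and the depths of the two meridians add up to at least $d-O(\tau)$.
\end{proof}

\subsection{Links that hide the core}

\begin{dfn}
A hyperbolic link $S\subset Y_0$ is \emph{hiding} if no $\gamma$-knot is a component of $S$ or a geodesic of length at most $\epsilon$ in $E(S)$. It is \emph{reduced} if all its meridians have normalized length at most $12$. We put
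$$\Psi(S)=\vol E(S)-c_0|S|\ \ge\ \tfrac12\vol E(S).$$
\end{dfn}

By the description of $Y_0$, the empty link is not hiding.

\begin{lem}\label{lem:reduced}
A hiding link of volume $O(\tau)$ has a reduced hiding sublink.
\end{lem}

\begin{proof}
No $\gamma$-knot is a geodesic of length at most $2\epsilon$ in $E(S)$. Otherwise add all geodesics of length at most $2\epsilon$ to $S$. By (H1) and Lemma~\ref{lem:deep}, one of them is a $\gamma$-knot whose meridian has depth at least $d/3$. But this geodesic is longer than $\epsilon$ and its tube has boundary area $O(\tau)$, so that depth is $O(\tau)$.

By (H2), we can now delete any component whose meridian has normalized length greater than $12$ and obtain a hiding link of smaller volume. Repeat.
\end{proof}

\begin{lem}\label{lem:minimal}
Let $D$ be a link in a solid torus $V$. Suppose $\partial V$ is incompressible in $E(D)$, but not in the exterior of any proper sublink. Then $|D|\le1+\|E(D)\|$.
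\end{lem}

\begin{proof}
By minimality $E(D)$ is irreducible. We induct on the number of JSJ tori. Let $P$ be the piece containing $\partial V$. Its other boundary tori bound knot exteriors and solid tori $V_1,\dots,V_l$. By minimality the knot exteriors miss $D$, and each $D\cap V_j$ satisfies the hypothesis in $V_j$. So it is enough to show that $\|P\|\ge l-1$. This holds if $l=1$ or if $P$ is hyperbolic.

Suppose $P$ is Seifert fibered and $l\ge2$. At most one $V_j$ has the fiber as its meridian, since $V$ contains no non-separating sphere. Deleting $D\cap V_j$ for another $j$ leaves a Seifert piece with at least two boundary tori. Then $\partial V$ stays incompressible, contrary to minimality.
\end{proof}

\begin{prop}\label{prop:descent}
Let $D\subset Y_0$ be a triangulated link of size $O(\tau)$ that contains no $\gamma$-knot. Then there are a reduced hiding link $S$ and a sublink $D'\subset D$ with
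$$\Psi(S)\le\|E(D')\|-c_0|D'|.$$
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cut} we may discard components that are split off in balls, and assume that $E(D)$ is irreducible. It is not closed. If it were, the torsion of $H_1(Y_0)$ would have order $e^{O(\tau)}$ by Hadamard's inequality, whereas its order is at least $\Delta(\alpha,\lambda)\ge2^{d-1}$.

We use the following consequence of the fact that $Y_0$ is irreducible and atoroidal \cite[Lemma~2.2 and the proof of Proposition~5.2]{RY16}. There is a JSJ piece $Z$ of $E(D)$ whose complement in $Y_0$ consists of boundary collars, solid tori $V_j$, and knot exteriors lying in disjoint balls. Replace each knot exterior by a solid torus, whose meridian is the longitude of the knot. This does not change $Y_0$, and the new cores form an unlink $U$. Thus $Z$ is the exterior of a link $S_0\subset Y_0$, formed by $U$ and the cores of the $V_j$. By Lemma~\ref{lem:cut}, $S_0$ and each $D\cap V_j\subset V_j$ are triangulated links of size $O(\tau)$.

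\medskip\noindent{\bf $S_0$ contains no $\gamma$-knot.}
Suppose it does. By Lemma~\ref{lem:deep} it contains one, $\kappa$, whose meridian has depth at least $d/3$. A $\gamma$-knot does not lie in a ball, so $\kappa$ is the core of some $V_j$.

Choose disjoint disks bounded by $U$ that meet $\kappa$ minimally. Suppose one of them meets $\kappa$. It gives an essential planar surface in $E(\kappa\cup U)$ that meets two boundary tori, with $K\le3$ on $\partial N(\kappa)$. It is not an annulus in a $T^2\times I$ factor, since that factor would fill to $S^3$ and $\kappa$ would lie in a ball. By Theorem~\ref{thm:slope} the meridian of $\kappa$ has depth $O(\tau)$, a contradiction.

So the disks miss $\kappa$. Putting the knot exteriors back changes only balls disjoint from $\kappa$, and hence the original core of $V_j$ is a $\gamma$-knot. Thus no component of $D$ is a core of $V_j$. By Corollary~\ref{cor:depth}, the meridian of $V_j$ has depth $O(\tau)$ as measured inside $V_j$. This contradicts Lemma~\ref{lem:cut}(2).

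\medskip\noindent{\bf $Z$ is hyperbolic.}
Suppose $Z$ is Seifert fibered; if it is a solid torus, use the product fibration. By Jackson's theorem \cite[Theorem~1.1]{Jackson}, the Euler characteristic of the base surface and the sum of all partial quotients of the singular fibers are $O(\tau)$. Adding the singular fibers to $S_0$ therefore gives a triangulated link of size $O(\tau)$, whose exterior is a circle bundle and whose new meridians have depth $O(\tau)$.

This link contains a $\gamma$-knot. If no meridian is a fiber, the fibration extends to $Y_0$. Then either $Y_0$ is a lens space fibered over $S^2$ with at most two singular fibers, or its fibration is unique; in both cases the claim follows. If some meridian is a fiber, then $Y_0$ is a connected sum of lens spaces, solid tori and copies of $S^2\times S^1$, and each non-trivial lens space summand has a component of the link as a core \cite{Heil}. The claim follows again. By Lemma~\ref{lem:deep}, $S_0$ contains a $\gamma$-knot, a contradiction.

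\medskip\noindent{\bf $S_0$ is hiding.}
We have $\vol Z=O(\tau)$. Add to $S_0$ the geodesics of length at most $\epsilon$, and triangulate using (H1). By Lemma~\ref{lem:tube} their meridians have length $e^{O(\tau)}$, and so depth $O(\tau)$. By Lemma~\ref{lem:deep} none of them is a $\gamma$-knot.

\medskip\noindent{\bf The estimate.}
Let $S\subset S_0$ be given by Lemma~\ref{lem:reduced}. For each $V_j$ whose core lies in $S$, choose a minimal $D_j\subset D\cap V_j$ in whose exterior $\partial V_j$ is incompressible. Let $D'$ be the union of the $D_j$. Crush the knot exteriors that correspond to $U\setminus S$ onto solid tori. This gives a degree one map from $E(D')$ to a manifold made of $E(S)$, the $V_j\setminus N(D_j)$ and the remaining knot exteriors, glued along incompressible tori. By Lemma~\ref{lem:minimal},
$$\|E(D')\|\ge\vol E(S)+\sum_j(|D_j|-1)\ge\vol E(S)+c_0(|D'|-|S|).\qedhere$$
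\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Suppose $L_0$ contains no $\gamma$-knot. Proposition~\ref{prop:descent} gives a reduced hiding link $S$ with $\Psi(S)\le\|E(L_0)\|=O(\tau)$.

Consider any reduced hiding link $S$ that satisfies this inequality. Let $D$ consist of the geodesics of $E(S)$ of length at most $\epsilon$. It contains no $\gamma$-knot. Triangulate $E(S\cup D)$ by (H1). On a cusp torus of area $A$, the meridian of $S$ has length at most $12\sqrt A=O(A)$. So the meridians of $S$ have total length $O(\tau)$, and they can be filled using $O(\tau)$ further tetrahedra. Thus $D$ is a triangulated link of size $O(\tau)$.

Proposition~\ref{prop:descent} and Lemma~\ref{lem:volume} now give a reduced hiding link $S'$ and $D'\subset D$ with
$$\Psi(S')\le\|E(D')\|-c_0|D'|\le\vol E(S)-2c_0|S|\le\Psi(S)-c_0.$$
The constants do not change when this step is repeated, because $\Psi$ decreases. So it can be repeated indefinitely, which is absurd since $\Psi>0$.
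\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $Y=M(\alpha)$ and $d=\dfar(\alpha,\lambda)$. Assume for now that the prime factor containing $\partial M$ is not $\KB$.

Let $\phi\colon Y\to S^3$ be a $p$-fold cover branched over a hyperbolic link of volume $V$. Adding short geodesics and using (H1), we enlarge the branch set to a triangulated link $L$ of size $t_0=O(V)$. Lift the triangulation and apply Lemma~\ref{lem:onevertex}. Then $\widetilde L=\phi^{-1}(L)$ is a triangulated link of size $t=O(pt_0)$, and each of its edges maps, up to homotopy, to a path of $O(p)$ edges.

Put $\tau=pt_0+|\chi(F)|$. We must show that $d=O(\tau)$. We may assume that Theorem~\ref{thm:core} applies and gives a component $\kappa$ of $\widetilde L$. Let $\mu_\kappa$ and $\lambda_\kappa$ be its meridian and rational longitude, and let $\bar\kappa=\phi(\kappa)$. Let $W$ be the exterior of $\phi^{-1}(\bar\kappa)$, which has at most $p$ boundary tori. Define
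$$\psi\colon H_1(W)\to\Z,\qquad\psi(c)=\operatorname{lk}(\phi(c),\bar\kappa).$$
Every meridian $\mu$ on $\partial W$ has $1\le|\psi(\mu)|\le p$. So each boundary torus has a unique slope $\nu$ in the kernel of $\psi$, and every slope $\beta$ on that torus satisfies
\begin{equation}\label{eq:psi}
\Delta(\beta,\nu)\le|\psi(\beta)|.
\end{equation}

Take the surface of Theorem~\ref{thm:core}(2), intersect it with $W$ and compress it. At each stage keep a component whose boundary is homologically non-trivial on $\partial N(\kappa)$. We get an essential surface $P\subset W$ with slope $\lambda_\kappa$ on $\partial N(\kappa)$ and meridional slopes elsewhere. After capping off the meridians, its Euler characteristic is at least $\chi(F)$.

\medskip\noindent{\bf Case One: $P$ meets no other boundary torus, or is an annulus.}
Since $\psi(\partial P)=0$, we have $|\psi(\lambda_\kappa)|\le p$. By \eqref{eq:psi} and \eqref{eq:euclid}, both $\lambda_\kappa$ and $\mu_\kappa$ are within $1+\log_2p$ of $\nu$. So $d=O(\tau)$.

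\medskip\noindent{\bf Case Two: $P$ meets another boundary torus and is not an annulus.}
Among the tori other than $\partial N(\kappa)$, let $T$ be one that contains the largest number $n$ of boundary curves of $P$. Then $|\chi(P)|\le|\chi(F)|+pn$. So assumption (I) holds, with $K\le2+p+|\chi(F)|$, for the link $\widetilde L\cap W$. The boundary slope on $T$ is the meridian $\mu_T$. We use the notation of Theorem~\ref{thm:slope}.

\medskip\noindent{\bf Claim.} $|\Sp|=O(t_0\log2p)$.

\medskip
On $H_1(T)$ write $\psi=\psi(\mu_T)x+\theta y$, where $\theta$ is real. Discard the $O(\log2p)$ indices with $q_i\le2p$. For the others, $\psi(\sigma_i)$ is a non-zero integer by \eqref{eq:psi}, and it differs from $\theta nq_i$ by at most $p\eta_i\le\frac12$. Hence $\theta\ne0$ and
$$\tfrac12|\theta|nq_i\le|\psi(c_i)|\le2|\theta|nq_{i+1}.$$
Keep every seventh remaining element of $\Sp$, and let $k$ be the number kept. By (C1) the numbers $|\psi(c_i)|$ at least double each time. So the $2^k$ subset sums of the cycles $\phi(c_i)$ have different linking numbers with $\bar\kappa$.

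Each $\phi(c_i)$ is represented by an integer combination of the edges of $E(L)$ and the components of $L$, of which there are at most $8t_0$ in all. By Theorem~\ref{thm:slope}(2), the $\ell^1$-norms of these combinations add up to $O(pt)=O(p^2t_0)$. The ball of this radius in $\Z^{8t_0}$ has $(2p)^{O(t_0)}$ points. So $2^k\le(2p)^{O(t_0)}$, which proves the claim.

\medskip
The covers $T\to\partial N(\bar\kappa)\leftarrow\partial N(\kappa)$ identify the slopes of these three tori. They take $\mu_T$ to $\mu_\kappa$, and each identification multiplies intersection numbers by at most $p$. The edges of $T$ and of $\partial N(\kappa)$ map to paths of length $O(p)$. So the slope $s$, transferred to $\partial N(\kappa)$, has depth $O(\log2p)$. Transfer the sequence $\beta_0,\dots,\beta_m$ and apply \eqref{eq:euclid} to each consecutive pair. We obtain
$$d/3\le\depth(\mu_\kappa)=O(t+m\log2p)=O\big(pt_0+t_0(\log2p)^2+\log K\log2p\big)=O(\tau).$$

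\medskip
In both cases $d=O(pV+|\chi(F)|)$. Taking the infimum over all covers, and choosing $B$ small, proves the theorem when the prime factor is not $\KB$.

Finally, suppose $M=\KB\,\#\,M'$. The covering involution of $T^2\times I\to\KB$ acts on slopes by a reflection $\iota$, which fixes $\lambda$ and a neighbor of $\lambda$. Every path from $\alpha$ to $\iota(\alpha)$ passes through one of these two slopes, so $\dfar(\alpha,\iota(\alpha))\ge d-1$. The corresponding double cover of $Y$ is the filling along $\alpha$ of $(D^2\times S^1)\,\#\,M'\,\#\,M'$, in which $\iota(\alpha)$ bounds a disk. By the case already proved, $2\lv(Y)\ge B(d-1)-1$. Since $\lv(Y)>2$, the theorem follows after decreasing $B$. \qed

\section{Manifolds with several boundary tori}\label{sec:many}

Rieck and Yamashita observed that the cosmetic surgeries on the Hopf link are the main obstacle to their theorem. With two or more boundary tori, these surgeries do produce counterexamples.

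\begin{prop}\label{prop:hopf}
Suppose $H_1(T_1;\Q)\to H_1(M;\Q)$ is injective. Then there is $V$ so that every slope $\alpha_1$ on $T_1$ can be completed to a filling with $\lv(M(\alpha_1,\dots,\alpha_n))\le V$.
\end{prop}

\begin{proof}
Let $H$ be the image of $H_1(T_1;\Q)$. If another torus has a slope whose class is zero or lies outside $H$, fill along it. This preserves injectivity. When no such slope is left we have a manifold $M'$, all of whose boundary tori inject with image $H$. The image of $H_1(\partial M';\Q)$ has dimension equal to the number of tori. So there are exactly two, say $T_1$ and $T_2$.

Choose a homomorphism $H_1(M')\to\Z^2$ that is injective on both tori. It is induced by a map $g\colon M'\to T^2\times I$ that restricts to coverings from collars of $T_1$ and $T_2$ to collars of the two ends, and that sends the rest of $M'$ between these collars. Orient $M'$ so that $g$ has positive degree. Then both coverings preserve orientation. We may assume that $g$ is simplicial and non-degenerate.

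We now adapt Alexander's construction \cite{Alexander}. For each tetrahedron $\sigma$ on which $g$ reverses orientation, remove $\sigma$ and glue in a copy of the closure of $(T^2\times I)\setminus g(\sigma)$, mapped by inclusion. The resulting map
$$X=M'\,\#\,(T^2\times I)\,\#\cdots\#\,(T^2\times I)\longrightarrow T^2\times I$$
preserves orientation on every tetrahedron. So it is a cover, of some degree $p$, branched over a graph in the interior.

A standard local change makes the branch set a link; see \cite{BE}. Along the edges of the graph, perturb the map on transverse disks to have only simple branch points. Near a vertex, one must then extend simple branched covers $S^2\to S^2$ over balls. By the L\"uroth--Clebsch theorem, each is equivalent to the boundary of the product of $I$ with a simple branched cover $D^2\to D^2$, and so it extends with a union of arcs as its branch set. By Myers \cite{Myers} we may add a knot to obtain a link $L\subset T^2\times I$ with hyperbolic exterior.

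Given $\alpha_1$, let $\mu_0$ be its image in $T^2$, and choose $\mu_1$ with $\Delta(\mu_0,\mu_1)=1$. Filling the two ends along $\mu_0$ and $\mu_1$ gives $S^3$. The cover extends over the corresponding filling of $X$, in which every added summand becomes $S^3$. So some $M'(\alpha_1,\alpha_2)$ is a $p$-fold cover of $S^3$, branched over a link whose exterior is $E(L)$. Take $V=p\vol E(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Clearly (1) implies (2). Proposition~\ref{prop:hopf} shows that (2) implies (3).

Assume (3). For each $i$ there is a connected oriented surface $F_i\subset M$ whose boundary lies on $T_i$, has some slope $\lambda_i$, and is non-zero in $H_1(T_i)$. It is a rational Seifert surface for every filling of the other tori. Theorem~\ref{thm:main} applies for each $i$, and averaging gives
$$\lv(M(\alpha_1,\dots,\alpha_n))\ge\frac Bn\sum_i\dfar(\alpha_i,\lambda_i)-\max_i|\chi(F_i)|.$$
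Replacing $\lambda_i$ by $\beta_i$ changes only the additive constant. Since every link volume exceeds $2$, statement (1) holds with $A_M=1$ and a sufficiently small $B_M>0$.
\end{proof}

\end{document}
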